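\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\def\P{\mathbb P}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\C{\mathbb C}
\def\O{\mathcal O}\def\E{\mathcal E}\def\F{\mathcal F}\def\V{\mathcal V}\def\Y{\mathcal Y}
\def\Pic{\operatorname{Pic}}\def\Gr{\operatorname{Gr}}\def\Quot{\operatorname{Quot}}
\def\kb{\bar k}\def\hf{\tfrac12}
\newcommand{\para}[1]{\par\medskip\noindent(#1)\ }
\newcommand{\stm}[3]{\para{#1}\textbf{#2.} \emph{#3}\par\smallskip}
\newcommand{\pf}{\par\noindent\emph{Proof.} }
\newcommand{\qed}{\hfill$\square$\par}

\title{Manifolds with nef anti-canonical divisor\\ and del Pezzo fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Takeuchi classified the weak Fano 3-folds which have an extremal del Pezzo fibration of degree $\ne6$ and finitely many $K$-trivial curves. We extend the classification to every dimension $n\ge4$ and every degree, for fibrations over $\P^1$, assuming only that $-K$ is nef. There are $71$, $57$, $49$ and $40$ deformation types for $n=4,5,6,7$, and $38$ for each $n\ge8$. In dimension $3$, those with $-K$ nef but not big form $8$ deformation types.
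\end{abstract}

\section{Introduction}

We work over $\C$. The index of a Fano manifold of dimension $m$ is at most $m+1$. The two largest values occur only for the projective space and the quadric. A manifold of index $m-1$ is called a \emph{del Pezzo manifold}. For $m=2$, these three classes together make up the del Pezzo surfaces.

Let $V$ be a smooth projective $n$-fold, $n\ge3$. We say that $V$ is \emph{of type $D$} if $\rho(V)=2$ and there is a morphism $\varphi:V\to\P^1$ whose general fiber is a Fano manifold of index $r\ge n-2$. For $n=3$, this means that $\varphi$ is the contraction of an extremal ray of type $D$ in Mori's sense. We call $V$ \emph{weak Fano} if $-K_V$ is nef and big. A weak Fano manifold maps onto no curve other than $\P^1$. If $-K_V$ is only nef, an elliptic base is also possible; such fibrations are locally trivial by Cao \cite{Cao}, and we do not consider them.

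Takeuchi \cite{T} classified the weak Fano 3-folds of type $D$ up to deformation, assuming that the fibers have degree $\ne6$ and that there are finitely many $K$-trivial curves. The remaining weak Fano 3-folds of type $D$ were studied by Jahnke, Peternell and Radloff \cite{JPR1,JPR2} and by Fukuoka \cite{Fk1,Fk3}. Among 3-folds with $-K$ nef but not big, Bauer and Peternell \cite[\S6]{BP} studied those on which $-K$ gives an elliptic fibration, and Xie \cite{X} those on which it is not semi-ample. In higher dimension, Fujita \cite{F1} described the structure of del Pezzo fibrations over curves. Jahnke and Peternell \cite{JP} classified the weak Fano manifolds with $K$ divisible by $n-1$; these include several of our quadric bundles. Some of our Fano 4-folds appear in \cite{HLM}.

This article classifies all manifolds of type $D$ with $-K_V$ nef, other than the weak Fano 3-folds, which are the subject of the works above. We assume nothing about the dimension, the degree, the $K$-trivial curves or the bigness of $-K_V$.

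Like Takeuchi, we embed $V$ in a bundle over $\P^1$, bound the twists, and construct the cases that survive. In higher dimension the test curve of \cite{T} need not have the expected dimension. We rely instead on a count of sections of $\varphi$, as in the proof of Tsen's theorem. In degree $6$ we start from Fukuoka's embedding theorems for 3-folds \cite{Fk2}, and describe $V$ by a vector bundle on a double or triple covering of $\P^1$.

Section 2 states the results, and Section 3 collects the common tools. Section 4 treats quadric bundles and degrees $3$ and $4$. Sections 5 and 6 treat degrees $5$ and $6$, and Section 7 treats degrees $2$ and $1$.

\section{Results}

\para{2.1} Let $V$ be of type $D$ and let $F$ be a fiber. Then $\Pic V=\Z H\oplus\Z F$, where
\[ -K_V=rH+cF,\qquad d=H^{n-1}F,\qquad (-K_V)^n=r^{n-1}(rH^n+ncd). \]
If $r=n-2$, we call $V$ a \emph{del Pezzo fibration of degree $d$}; then $d\le6$ (see (3.1)). By a \emph{deformation type} we mean a class for the equivalence relation generated by smooth projective families over connected bases, all of whose members are of type $D$ with $-K$ nef.

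We use the notation of \cite{T}. Thus $\P[a_0,\dots,a_N]$ is the bundle $\P(\bigoplus\O(a_i))$ over $\P^1$, with tautological divisor $H$, and exponents denote repetition. The symbol $(e,k)$ denotes a member of $|eH+kF|$. The bundle $\P[a_0,\dots,a_N;0;0]$ has two further untwisted coordinates, of weights $2$ and $3$.

\stm{2.2}{Theorem}{For $n\ge4$, the numbers of deformation types of $n$-folds of type $D$ with nef anti-canonical divisor are as follows.
\[\begin{array}{l|ccccc}
n&4&5&6&7&\ge8\\ \hline
-K_V\mbox{ nef}&71&57&49&40&38\\
-K_V\mbox{ nef and big}&62&51&43&35&33
\end{array}\]}

This is obtained by counting the cases in (2.3)--(2.7) and applying (2.8) and (2.10). In (2.3)--(2.8), $V$ is of type $D$, $-K_V$ is nef, and $n\ge4$. Each of (2.3)--(2.7) also asserts that \emph{every listed case occurs, and that the manifolds in one case are of one deformation type}. A case is one row of a table; the last column gives its special forms, or a bound on $n$.

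\stm{2.3}{Theorem}{If $r=n$, then $V$ is one of the first three rows below. If $r=n-1$, then $V$ is one of the other ten.
\[\begin{array}{lccl}
V&c&H^n&\\ \hline
\P[0^n]&2&0&\\
\P[0^{n-1},1]&1&1&\\
\P[0^{n-2},1^2]&0&2&\P[0^{n-1},2]\\ \hline
\P[0^{n+1}]\supset(2,0)&2&0&\\
\P[0^n,1]\supset(2,0)&1&2&\\
\P[0^{n+1}]\supset(2,1)&1&1&\\
\P[-1,0^n]\supset(2,2)&1&0&\\
\P[0^{n-2},1^3]\supset(2,-1)&0&5&n\le5\\
\P[0^{n-1},1^2]\supset(2,0)&0&4&\P[0^n,2]\supset(2,0)\\
\P[0^n,1]\supset(2,1)&0&3&\\
\P[0^{n+1}]\supset(2,2)&0&2&\P[-1,0^{n-1},1]\supset(2,2)\\
\P[-1,0^n]\supset(2,3)&0&1&\\
\P[(-1)^2,0^{n-1}]\supset(2,4)&0&0&\P[-2,0^n]\supset(2,4)
\end{array}\]}

\stm{2.4}{Theorem}{A del Pezzo fibration $V$ of degree $1$ is one of the first three rows below. One of degree $2$ is a double covering whose base and branch divisor are given by one of the other six.
\[\begin{array}{lccl}
&c&H^n&\\ \hline
\P[0^{n-1};0;0]\supset(6,0)&2&0&\\
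\P[0^{n-2},1;0;0]\supset(6,0)&1&1&\\
\P[0^{n-3},1^2;0;0]\supset(6,0)&0&2&\P[0^{n-2},2;0;0]\supset(6,0)\\ \hline
\P[0^n]\supset(4,0)&2&0&\\
\P[0^{n-1},1]\supset(4,0)&1&2&\\
\P[0^n]\supset(4,2)&1&0&\\
\P[0^{n-2},1^2]\supset(4,0)&0&4&\P[0^{n-1},2]\supset(4,0)\\
\P[0^{n-1},1]\supset(4,2)&0&2&\\
\P[0^n]\supset(4,4)&0&0&
\end{array}\]}

\stm{2.5}{Theorem}{A del Pezzo fibration $V$ of degree $3$ or $4$ is one of the following.
\[\begin{array}{lccl}
V&c&H^n&\\ \hline
\P[0^{n+1}]\supset(3,0)&2&0&\\
\P[0^n,1]\supset(3,0)&1&3&\\
\P[0^{n+1}]\supset(3,1)&1&1&\\
\P[0^{n-2},1^3]\supset(3,-1)&0&8&n\le5\\
\P[0^{n-1},1^2]\supset(3,0)&0&6&\P[0^n,2]\supset(3,0)\\
\P[0^n,1]\supset(3,1)&0&4&\\
\P[0^{n+1}]\supset(3,2)&0&2&\\
\P[-1,0^n]\supset(3,3)&0&0&\\ \hline
\P[0^{n+2}]\supset(2,0)\cap(2,0)&2&0&\\
\P[0^{n+1},1]\supset(2,0)\cap(2,0)&1&4&\\
\P[0^{n+2}]\supset(2,0)\cap(2,1)&1&2&\\
\P[-1,0^{n+1}]\supset(2,0)\cap(2,2)&1&0&\\
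\P[0^{n-2},1^4]\supset(2,-1)\cap(2,-1)&0&12&n\le5\\
\P[0^{n-1},1^3]\supset(2,-1)\cap(2,0)&0&10&n\le5\\
\P[0^n,1^2]\supset(2,0)\cap(2,0)&0&8&\P[0^{n+1},2]\supset(2,0)\cap(2,0)\\
\P[0^{n+1},1]\supset(2,0)\cap(2,1)&0&6&\\
\P[0^{n+2}]\supset(2,1)\cap(2,1)&0&4&\P[0^{n+2}]\mbox{ or }\P[-1,0^n,1]\supset(2,0)\cap(2,2)\\
\P[-1,0^{n+1}]\supset(2,1)\cap(2,2)&0&2&\\
\P[(-1)^2,0^n]\supset(2,2)\cap(2,2)&0&0&\\
\P[-2,0^{n+1}]\supset(2,0)\cap(2,4)&0&0&
\end{array}\]}

Let $b_1\le\dots\le b_5$ lie all in $\Z$ or all in $\hf+\Z$. We write $\Gr[b_1,\dots,b_5]$ for the $\Gr(2,5)$-bundle defined by the Pl\"ucker relations in $\P[b_i+b_j:i<j]$.

\stm{2.6}{Theorem}{A del Pezzo fibration $V$ of degree $5$ is the intersection of $7-n$ divisors $(1,k_j)$ in $\Gr[b_1,\dots,b_5]$, with $\kb=\sum k_j$ as below. If $\kb<0$, each $k_j$ is $-1$ or $0$. Otherwise all $k_j\ge0$.
\[\begin{array}{lrccl}
(b_1,\dots,b_5)&\kb&c&H^n&\\ \hline
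(0^5)&0&2&0&n\le7\\
(0^5)&1&1&5&n\le6\\
(0^3,1^2)&-2&0&18&n\le5\\
(-\hf,(\hf)^4)&-1&0&16&n\le6\\
(0^4,1)&0&0&14&n\le7\\
((-\hf)^2,(\hf)^3)&1&0&12&n\le6
\end{array}\qquad
\begin{array}{lrccl}
(b_1,\dots,b_5)&\kb&c&H^n&\\ \hline
(0^5)&2&0&10&n\le6\\
((-\hf)^3,(\hf)^2)&3&0&8&n\le6\\
(-1,0^4)&4&0&6&n\le6\\
((-\hf)^4,\hf)&5&0&4&n\le6\\
((-1)^2,0^3)&6&0&2&n\le6\\
((-\hf)^5)&7&0&0&n\le6
\end{array}\]}

Let $\pi:\Gamma\to\P^1$ be a covering of degree $e$, where $\Gamma$ is a smooth connected curve of genus $g$. Let $G$ be a vector bundle of rank $m$ on $\Gamma$, where $(e,m)=(2,3)$ or $(3,2)$. The scheme $\Quot^e(G)$ of quotients of length $e$ maps to $\operatorname{Sym}^e\Gamma$, and so does $\P^1$, by $t\mapsto\pi^*t$. Put
\[ M(G)=\Quot^e(G)\times_{\operatorname{Sym}^e\Gamma}\P^1 . \]
The general fiber of $M(G)\to\P^1$ is $(\P^{m-1})^e$.

\stm{2.7}{Theorem}{A del Pezzo fibration $V$ of degree $6$ has $c=0$, and is one of the following.
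\begin{itemize}
\item[\rm(i)] $n=5$ and $V=M(G)$ with $e=2$, $0\le g\le2$. Here $H^5=14-6g$ {\rm(3 cases)}.
\item[\rm(ii)] $n=4$ and $V=M(G)$ with $e=3$, $0\le g\le4$. Here $H^4=16-4g$ {\rm(5 cases)}.
\item[\rm(iii)] $n=4$ and $V$ is a divisor in $W=M(G)$ with $e=2$, such that $-K_W=3V+(2-\delta)F$. Here $\delta\ge0$ is even, $3g+\delta\le9$, and $H^4=18-6g-2\delta$ {\rm(12 cases)}.
\end{itemize}}

\para{2.8} \textbf{Supplement.} In every case $H$ is nef and not ample. Hence $V$ is Fano exactly when $c>0$, and $-K_V$ fails to be big exactly when $c=H^n=0$.

\stm{2.9}{Theorem}{The 3-folds of type $D$ with $-K_V$ nef but not big form eight deformation types:
\begin{itemize}
\item[\rm(i)] the five rows of {\rm(2.3)--(2.6)} with $c=H^n=0$, other than the last row of {\rm(2.5)}, read with $n=3$;
\item[\rm(ii)] divisors of bidegree $(2,3)$ in $\P^3\times\P^1$;
\item[\rm(iii)] two types of degree $6$, with $h^{1,2}=5$ and $4$. They consist of members of $|H|$ on the 4-folds {\rm(2.7)(ii)} with $g=4$ and {\rm(2.7)(iii)} with $(g,\delta)=(3,0)$, respectively.
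\end{itemize}}

Theorem (2.9) overlaps with \cite{BP,X}. We claim no novelty for its cases with complete intersection fibers.

\stm{2.10}{Theorem}{Different cases in {\rm(2.3)--(2.7)} and {\rm(2.9)} are different deformation types.}
\pf The fibration $\varphi$ is unique. Indeed, fibers of two fibrations share a curve, so the two contract the same ray. It extends to small deformations, since $H^2(\O_V)=H^1(\O_V(F))=0$. So $r$, $d$, the Picard number of a general fiber, $c\bmod r$, $(-K_V)^n$ and the Hodge numbers are invariants. If $r=2$ and $n=4$, a row with $c=2$ has $(-K_V)^4=64d$, whereas the rows with $c=0$ have $16H^4<64d$. These invariants separate all cases, except those within (2.7)(iii) and the last two rows of (2.5).

In (2.7)(iii), a general $Y\in|H+kF|$, $k\gg0$, deforms with $V$. By (6.2.1), the numbers $(-K_Y)^3$ and $h^{1,2}(Y)$ determine $g$. Then $H^4$ determines $\delta$.

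It remains to see that each of the last two rows of (2.5) is open in families. For the first, $\varphi_*\O(H)$ is rigid. A member of the second is a double covering of $U=Q\times\P^1$ branched in bidegree $(2,4)$, where $Q$ is a smooth quadric of dimension $\ge3$. The anti-invariant part of $H^1(T_V)$ is $H^1(T_U(-1,-2))$, which vanishes since $H^0(T_Q(-1))=0$. So the involution extends to all small deformations. The quotient remains $U$, because $U$ is rigid. \qed

\section{Preliminaries}

\para{3.1} Let $V$ be of type $D$. Its fibers are irreducible because $\rho(V)=2$. They are reduced because $\varphi$ has a section \cite{GHS}. The existence of a section also shows that $-K/r$ is a line bundle on the generic fiber $V_\eta$, and it generates $\Pic V_\eta$. Hence $\Pic V=\Z H\oplus\Z F$. In particular:

\smallskip\noindent(3.1.1) A prime divisor of $V_\eta$ has degree divisible by $d$, and lies in at most one member of $|H_\eta|$.
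\smallskip

A del Pezzo manifold of degree $\ge7$ is a blowing-up of $\P^2$ or $\P^3$, and has a distinguished divisor not proportional to $H$. So $d\le6$ when $r=n-2$.

We use the following results of Fujita \cite{F1,F2}. The sheaves $\varphi_*\O(jH)$ commute with base change. If $r=n$, all fibers are $\P^{n-1}$, and if $r=n-1$ they are quadrics. If $r=n-2$, the section ring of $H$ on each fiber is Gorenstein. For $d=1,2,3,4$, the fiber is respectively a sextic in $\P(1^{n-1},2,3)$, a quartic in $\P(1^n,2)$, a cubic, or an intersection of two quadrics. For $d=5,6$, the ring is generated in degree one with quadratic relations. A smooth fiber with $d=6$ and $n\ge4$ is $(\P^1)^3$, $(\P^2)^2$, or a hyperplane section of $(\P^2)^2$.

If $r=n$, write $V=\P[0,a_1,\dots,a_{n-1}]$ with $a_i\ge0$. Then $-K_V=nH+(2-\sum a_i)F$ is nef exactly when $\sum a_i\le2$, and in that case it is big. Since $\O\oplus\O(2)$ deforms to $\O(1)^2$, we get the first three rows of (2.3).

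\para{3.2} Assume that $-K_V$ is nef. In Sections 4--6 we normalize $H$ by requiring that
\[ \min\{H\cdot s : s\mbox{ a section of }\varphi\}=0 . \]
Then $c\ge0$, and $H+(c/r)F$ is nef. So every effective cycle $Z$ of dimension $j\ge1$ satisfies
\[ H^jZ+\frac{jc}{r}\,H^{j-1}FZ\ge0. \tag{3.2.1}\]

Suppose $V\subset\P[a_0,\dots,a_N]$, with coordinates $x_i\in H^0(H-a_iF)$. A \emph{quasi-section} of degree $\sigma$ is a non-zero solution of the equations of $V$ by binary forms $x_i$ of degree $\sigma-a_i$. Removing the common factor gives a section with $H\cdot s\le\sigma$. Hence $V$ has no quasi-section of negative degree. We write $a^\pm=\max(\pm a,0)$.

\stm{3.3}{Lemma}{Suppose that $V$ contains the intersection of divisors $(e_j,k_j)$ in a subbundle $\P[\alpha_0,\dots,\alpha_u]$, where zero equations are allowed. Then $\sum_i\alpha_i^-\le\sum_j(k_j-e_j+1)^+$.}
\pf The left side counts the coefficients of a quasi-section of degree $-1$ of the subbundle. The right side counts the homogeneous equations imposed on them. These equations have no non-zero solution. \qed

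The next two lemmas give the Picard number in the constructions.

\stm{3.4}{Lemma}{Let $V\to\P^1$ be a fibration of a smooth projective variety of dimension $\ge4$. Let $H$ be a relatively ample divisor which polarizes the general fiber as a quadric or as a del Pezzo manifold of degree $\le6$. If $\rho(V_\eta)=1$, then $\rho(V)=2$.}
\pf The general fiber is connected by chains of lines of bounded length. This is clear in degree $6$. In the other cases the fiber is covered by lines and has Picard number one, and \cite[IV.4.14]{K} applies. By specialization, every fiber is connected by chains of limits of such lines. A limit has $H$-degree $1$, so it is irreducible. It has intersection number $0$ with each component $F'$ of the fiber, so it lies in $F'$ as soon as it meets $F'$. Hence every fiber is irreducible. \qed

\stm{3.5}{Lemma}{Let $V$ be a 4-fold of type $D$ with $-K_V=2H$. Assume that $|H|$ is free, $h^0(H)=4$ and $h^1(H)=0$. Then a general $Y\in|H|$ is of type $D$, and $-K_Y$ is nef but not big.}
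\pf We only need $\rho(Y)=2$. The fibers of the morphism $f:V\to\P^3$ given by $|H|$ are finite over $\P^1$. Thus $f$ is onto and all its fibers are curves. They are connected by the Koszul complex, since $H^i(-iH)=0$ for $i=1,2,3$. So an ample class gives an injection $\Q\to R^2f_*\Q$ whose cokernel is supported in dimension $\le2$. Artin vanishing on $f(V\setminus Y)=\mathbb A^3$ and the Leray spectral sequence give $H^5(V\setminus Y,\Q)=0$. By duality $H^3_c(V\setminus Y,\Q)=0$, so $H^2(V,\Q)\to H^2(Y,\Q)$ is onto. \qed

\para{3.6} In a smooth family, the condition that $-K$ is nef and big is open, by the base point free and vanishing theorems. The condition that $|H|$ is free with $h^1(H)=0$ is open as well. To show that a case is a single deformation type, we show that all its members are limits of one irreducible family, in which $-K$ is nef on a dense open set.

\section{Quadric bundles and del Pezzo fibrations of degree 3 and 4}

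\para{4.1} Let $n\ge3$, and let $-K_V$ be nef. Here $V$ is the intersection of $q$ divisors $W_j=\{f_j=0\}$ of type $(e,k_j)$ in $X=\P[a_0,\dots,a_{n+q-1}]$, where $(q,e)=(1,2)$, $(1,3)$ or $(2,2)$. We take $k_1\le k_q$. Put $p=\sum a_i^+$, $m=\sum a_i^-$ and $\kb=\sum k_j$. Adjunction and Lemma (3.3) give
\begin{gather}
c=2-p+m-\kb,\qquad H^n=e^{q-1}\bigl(e(p-m)+\kb\bigr),\tag{4.1.1}\\
m\le\textstyle\sum_j(k_j-e+1)^+.\tag{4.1.2}
\end{gather}

\para{4.2} \emph{The case where $l\ge1$ of the $k_j$ are negative.} Let $\Lambda\subset X$ be defined by $x_i=0$ for all $a_i>0$, and let $p'$ be its codimension. The $f_j$ with $k_j<0$ vanish on $\Lambda$. Hence $V_\eta\cap\Lambda$ has codimension at most $p'-l$ in $V_\eta$. It is not empty, since a section $s$ with $H\cdot s=0$ lies in $\Lambda$. By (3.1.1) we get $p'-l\ge2$.

Since $V$ is smooth along $s$, the differentials of these $f_j$ give a subbundle
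\[ \textstyle\bigoplus_{k_j<0}\O(-k_j)\subset\bigoplus_{a_i>0}\O(a_i).\tag{4.2.1}\]
The quotient is ample of rank $p'-l$, so its degree $p+\sum_{k_j<0}k_j$ is at least $2$. Together with (4.1.1) and (4.1.2), this gives
\[ 2-c\ \ge\ 2+\textstyle\sum_{k_j\ge0}\min(k_j,e-1). \]
Therefore $c=0$, every non-negative $k_j$ is $0$, $m=0$, and the quotient is $\O(1)^2$. It follows that (4.2.1) splits. So the positive $a_i$ are $1$, $1$ and the numbers $-k_j>0$. In particular $H^n>0$, and we may assume $n\ge4$.

Now $V\cap\Lambda=Z\times\P^1$ with $\dim Z\ge n-3$. Consider the $l\times(l+2)$ matrix $(\partial f_j/\partial x_i)$, for $k_j<0$ and $a_i>0$. Its entries are forms of degree $e-1$, and it has rank $l$ everywhere on $Z\times\{t\}$. The rows with $k_j\le-2$ are supported in the equally many columns with $a_i\ge2$. If there were such rows, the determinant of this block would vanish somewhere on $Z$. So every negative $k_j$ is $-1$. Finally, the matrices of rank $<l$ have codimension $3$, so $\dim Z\le2$ and $n\le5$. We obtain the four rows of (2.3) and (2.5) marked $n\le5$.

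\para{4.3} \emph{The case where all $k_j\ge0$.} Suppose first that $m=0$. Then (4.1.1) says $p+\kb\le2$. The solutions are exactly the entries of (2.3) and (2.5) in which no negative number occurs, and all of them are weak Fano.

Now let $m\ge1$. By (4.1.1) and (4.1.2),
\[ k_q\ge e,\qquad p+c+\textstyle\sum_j\min(k_j,e-1)\le2.\tag{4.3.1}\]
Let $\Lambda^-$ be the subbundle given by the negative $a_i$, and let $\nu$ be their number. By the normalization, $V$ contains no section $\P[a_i]$ with $a_i<0$.

\smallskip\noindent(4.3.2) \emph{Cubics.} Here $p=c=0$, $k_1=m+2$, and $H^n=2-2m\ge0$. We get $\P[-1,0^n]\supset(3,3)$.

\smallskip\noindent(4.3.3) \emph{Two quadrics with $k_1\ge1$.} Here $p=c=0$, $\kb=m+2$, and $H^n=4-2m\ge0$. If $m=1$, then $(k_1,k_2)=(1,2)$. Let $m=2$. Since $k_j\le3$, a section $\P[-2]$ would lie in $V$; so $\Lambda^-=\P[-1,-1]$. If $(k_1,k_2)=(1,3)$, then $\Lambda^-\subset W_1$, and the curve $\Lambda^-\cap W_2$ has $H$-degree $-1$. Hence $(k_1,k_2)=(2,2)$.

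\smallskip\noindent(4.3.4) \emph{One quadric, or two quadrics with $k_1=0$.} Here $p+c\le1$, and $k:=k_q=2-p-c+m$. Also $V\cap\Lambda^-=W_q\cap\Lambda^-$. If $q=2$ and $p=0$, then $W_1$ is singular along $\Lambda^-$. In that case $V\cap\Lambda^-=\emptyset$, which forces $\nu=1$ and $k=2m$.

If $\nu=1$, then $k-2m=W_q\cdot\Lambda^-\ge0$. So
\[ (p,c,m,k)=(0,1,1,2),\ (1,0,1,2),\ (0,0,1,3)\ \mbox{or}\ (0,0,2,4), \]
and the third occurs only for $q=1$. These are all in the tables. In the last one, with $q=2$ and $n=3$, $W_1$ is a cone over a fixed quadric surface. A line on that surface gives a divisor of $V$ which violates (3.1.1).

If $\nu\ge2$, apply (3.2.1) to $V\cap\Lambda^-$. This gives
\[ 2-p-c-m+2c(\nu-1)/r\ge0,\qquad\mbox{where } m\ge\nu. \]
For $c=0$ we get $p=0$ and $m=\nu=2$, hence $q=1$. This is $\P[(-1)^2,0^{n-1}]\supset(2,4)$. For $c=1$ we have $p=0$, $q=1$ and $r=n-1$, which forces $n=3$ and $m=\nu$. Then $(-K_V)^3=32-8m$. This vanishes only for $\P[(-1)^4]\supset(2,5)$, which is (2.9)(ii).

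\para{4.4} \emph{Construction.} Let $n\ge4$, and take general equations. By Lemma (3.4), it is enough to check that $V$ is smooth and $H$ is nef.

If all $a_i\ge0$, then $|H|$ is free. If also all $k_j\ge0$, Bertini's theorem gives smoothness. In the four rows of (4.2), it gives smoothness outside $\Lambda$. Along $\Lambda$, the variety $Z$ is smooth of dimension $\le2$, so a general matrix $(\partial f_j/\partial x_i)$ has rank $l$ on it.

If $\nu=1$, then $|H|$ is free outside the section $\Lambda^-$. So $H$ is nef on every $V$ that does not contain $\Lambda^-$. The system $|W_q|$ is free. When $q=2$, a general $W_2$ misses $\Lambda^-$, so $|W_1|$ is free on $W_2$. Thus $V$ is smooth.

In the two rows with $\nu=2$, the systems $|W_j|$ are free, and $|H|$ is free outside $\Lambda^-=\P^1\times\P^1$. The intersection $V\cap\Lambda^-$ is empty for $q=2$. For $q=1$ it is an irreducible curve of $H$-degree $0$. So $H$ is nef.

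Now let $n=3$. The last argument still applies to the quadric bundle, which has $\rho=2$ because it is an ample divisor. Lemma (3.5) gives the cases of degree $3$ and $4$. A general divisor of bidegree $(2,3)$ in $\P^3\times\P^1$ also has $\rho=2$. Its four coefficients define a finite morphism $\P^3\to|\O_{\P^1}(3)|$, and $V$ is the pull-back of the multiplication map $\P^1\times\P^2\to|\O_{\P^1}(3)|$. Then $-K_V$, of bidegree $(2,-1)$, is the pull-back of $\O_{\P^2}(1)$.

\para{4.5} \emph{Special forms.} Deform $\E=\bigoplus\O(a_i)$ to the bundle in the first column of the row. The equations extend, and form a vector bundle over the parameter space, as soon as $H^1(S^2\E(k_j))=0$. This holds except for $\P[-1,0^n,1]\supset(2,0)\cap(2,2)$. In that case $V$ is weak Fano, so $H^1(N_{V/X})=0$ by Kawamata--Viehweg vanishing, and $V$ again follows the deformation of $X$.

Finally, $(2,0)\cap(2,2)\subset\P^{n+1}\times\P^1$ is the zero locus of a section of $\O(2)\boxtimes(\O\oplus\O(2))$. This section extends when $\O\oplus\O(2)$ is deformed to $\O(1)^2$. This completes the proof of (2.3) and (2.5). The last deformation exists also for $n=3$, so the families (2.11.9) and (2.11.10) in the 2009 version of \cite{T} are deformation equivalent.

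\section{Del Pezzo fibrations of degree 5}

\para{5.1} Let $d=5$ and let $-K_V$ be nef. If $n=3$, assume that it is not big. By \cite{BE}, each fiber is defined in $\P^{n+2}$ by the Pfaffians of a skew $5\times5$ matrix of linear forms. It is not a cone, since its tangent spaces have dimension $\le n$. So it is a linear section of $\Gr(2,5)$, and $n\le7$.

The quadrics containing the fibers form a bundle $\F^\vee$ of rank $5$ on $\P^1$. The kernel of the surjection from $\varphi^*\F^\vee$ to the twisted conormal bundle of $V$ has rank $2$, and on each fiber it is the tautological subbundle. It therefore embeds $V$ in the Grassmann bundle of $\F$ as a relative linear section. After a formal twist we write $\F=\bigoplus\O(b_i)$, so that $V\subset X=\Gr[b_1,\dots,b_5]$. Then $V$ is cut out by $7-n$ equations $f_j$ of type $(1,k_j)$. They span the subbundle
\[ U=\textstyle\bigoplus\O(-k_j)=\ker(\bigwedge^2\F\to\E),\qquad \E=\varphi_*\O(H). \]
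The Pl\"ucker coordinate $p_{ab}$ can occur in $f_j$ only if $b_a+b_b\ge-k_j$.

\para{5.2} Put $S=\sum b_i$, $S'=S-b_5$, $\kappa=\sum k_j^-$ and $P=\sum_{i\ge2}(b_1+b_i)^+$. On $X$ we have $-K_X=5H+(2-2S)F$ and $H^7=14S$. Therefore
\[ c=2-2S-\kb,\qquad H^n=14S+5\kb,\qquad 2S+c\le2+\kappa. \tag{5.2.1}\]
Apply Lemma (3.3) to the $\P^3$-bundle in $X$ with coordinates $p_{1i}$. We get $\sum_{i\ge2}(b_1+b_i)^-\le\sum k_j^+$, that is,
\[ S+P+c\le2+\kappa+3b_1. \tag{5.2.2}\]

Let $X'\subset X$ be given by $p_{a5}=0$ for all $a$. It is a quadric bundle of type $(2,-S')$ in $\P[b_a+b_b:a<b\le4]$, and $H^5X'=5S'$. The fibers of $V\cap X'$ are linear sections of a quadric. So $V\cap X'$ contains no divisor of $V$, by (3.1.1), and has pure dimension $n-2$. Now (3.2.1) gives $5S'+2\kb+2c\ge0$, that is,
\[ S'\ge4b_5-4. \tag{5.2.3}\]
The dimension of $V\cap X'$ also shows that $p_{45}$ does not vanish identically on $V$.

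\para{5.3} \emph{The case where $l\ge1$ of the $k_j$ are negative.} Then $b_4+b_5\ge1$, so $H-F$ is effective on $V$. For $n=3$ this contradicts $(-K_V)^2(H-F)<0$. So $n\ge4$ and $l\le3$.

On a smooth fiber, no non-zero combination of the $f_j$ is decomposable. Indeed, the corresponding hyperplane section of $\Gr(2,5)$ is singular along a plane, and the other equations, at most two in number, have a common zero on that plane. Let $\kappa_1\ge\dots\ge\kappa_l\ge1$ be the numbers $-k_j>0$. Then
\[ b_2+b_5,\ b_3+b_4\ge\kappa_1;\qquad b_1+b_5,\ b_2+b_4\ge\kappa_2;\qquad b_2+b_3,\ b_1+b_4\ge\kappa_3, \tag{5.3.1}\]
whenever the $\kappa_i$ in question exists. To see this, suppose that one of the six inequalities fails. Then $1,1,2,2,3,3$ of the $f_j$, respectively, lie in the span of
\begin{gather*}
\{p_{34},p_{35},p_{45}\},\quad \{p_{a5}\}_a,\quad \{p_{ab}\}_{a,b\ge2},\quad \{p_{a5}\}_a\cup\{p_{34}\},\\
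\{p_{a4},p_{a5}\}_a,\quad \{p_{ab}\}_{a,b\ge2}\cup\{p_{15}\}.
\end{gather*}
The decomposable elements have codimension $0,0,1,1,2,2$ in these spans, a contradiction. In particular $S\ge b_1+2\kappa_1$.

\smallskip\noindent(5.3.2) \emph{$l=1$.} By (5.2.2) and (5.2.1),
\[ \kappa_1-2+P+c\le2b_1\le2-3\kappa_1-c. \]
So $\kappa_1=1$, $c=P=0$, $b_1=-\hf$ and $S=\frac32$. Thus $b=(-\hf,(\hf)^4)$ and $\kb=-1$.

\smallskip\noindent(5.3.3) \emph{$l=2$.} In the same way,
\[ \kappa_1-\kappa_2-2+P+c\le2b_1\le2-3\kappa_1+\kappa_2-c, \]
and $P\ge\kappa_2$. If $P\ge2$, we get $b_1=c=0$, $\kappa_1=\kappa_2=1$ and $S=2$. Since $b_2+b_4\ge1$, this means $b=(0^3,1^2)$ and $\kb=-2$.

If $P=1$, then $b_1+b_5=\kappa_2=1$ and $b_1+b_4\le0$. So $b_2\ge b_1+1$, and $S\ge b_1+2+\kappa_1$. Now (5.2.2) gives $b_1\ge0$. Then $2S\ge4+2\kappa_1$, contrary to (5.2.1).

\smallskip\noindent(5.3.4) \emph{Exclusion of $l=3$.} No $k_j$ is positive, so $b_1+b_2\ge0$ by (5.2.2). As $X$ has a section of degree $0$, in fact $b_1+b_2=0$. Then (5.3.1) gives $b_3+b_4\ge2\kappa_3$ and $2b_5\ge\kappa_1+\kappa_2$. So $2S\ge\kappa+3\kappa_3$, contrary to (5.2.1).

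\para{5.4} \emph{The case where all $k_j\ge0$.} Now $\kappa=0$ and $2S+c\le2$. Note that $S'$ is an integer.

If $S'\ge0$, then $S'=0$ and $b_5\in\{0,\hf,1\}$. For $b_5=0$ we get $b=(0^5)$ and $\kb=2-c$. For $b_5=\hf$ and $b_5=1$, the inequality (5.2.2) gives $b=((-\hf)^2,(\hf)^3)$ and $b=(0^4,1)$ respectively, with $c=0$.

Let $S'\le-1$. Lemma (3.3), applied to $V\cap X'$, gives $-3S'\le\kb-S'-1$. This says $2b_5+c\le1$. If $b_5=\hf$, then $c=0$, and $S'\ge-2$ by (5.2.3). Hence $b_1=-\hf$ by (5.2.2), and $b=((-\hf)^3,(\hf)^2)$ or $((-\hf)^4,\hf)$. If $b=(b_1,0^4)$, then (5.2.2) gives $b_1=-1$ and $c=0$.

In the remaining cases $b_5\le0$ and $b_2<0$. Then $\F$ surjects onto $\O(-1)\oplus\O$ or onto $\O(-\hf)^2$, so $X$ has a section $s$ of degree $-1$. It moves in a family of dimension at least $-K_X\cdot s+4=\kb+c-1$. The closure of this family is a projective variety of quasi-sections of $X$, on which the $f_j$ impose $\kb$ linear conditions. As these have no solution, $c=0$. Now $H^n=4S+10\ge0$ leaves only $b=((-1)^2,0^3)$ and $b=((-\hf)^5)$. We have obtained the table of (2.6).

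\para{5.5} \emph{Construction.} For each row we construct a smooth example of the largest dimension, with $|H|$ free. General members of $|H|$ then give examples in the smaller dimensions, by Lemmas (3.4) and (3.5).

If $\kb\le0$ or $b=(0^5)$, then $|H|$ is free on $X$. For $\kb=-1$ take the equation $p_{23}+p_{45}$. For $\kb=-2$ take $p_{14}+p_{25}$ and $p_{24}+p_{35}$. In both cases all fibers are smooth. For $\kb=0$ take $X$ itself.

For $\kb\ge1$, let $V$ be a general member of the free system $|H+\kb F|$. Then $\E$ has no summand of degree $<-1$. The base locus of $|H|$ on $\P(\E)$ is swept out by the sections given by
\[ A=\operatorname{Hom}(\E,\O(-1))=\ker\bigl(\operatorname{Hom}(\textstyle\bigwedge^2\F,\O(-1))\to H^0(\O(\kb-1))\bigr). \]
Suppose $\kb=1,3,4,5,7$ and $c=0$. The negative part of $\P(\bigwedge^2\F)$ is a product, and meets $X$ in $\Sigma\times\P^1$. Here $\Sigma$ is a point, $\P^2$, $\P^3$, $\Gr(2,4)$ or $\Gr(2,5)$ respectively, so $\dim\Sigma=\kb-1$. Since $A$ is a general subspace of codimension $\kb$, the base locus misses $X$.

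For $\kb=6$, the space $A$ projects isomorphically onto a general pencil of $2\times3$ matrices $(p_{ab})_{a\le2<b}$. On the base locus $p_{34}=p_{35}=p_{45}=0$, so at a point of $X$ this matrix would have rank $\le1$. A general pencil has no such member.

\para{5.6} \emph{Deformation.} If $\kb<0$, the $k_j$ are fixed, and the row is parametrized by an open subset of $\operatorname{Hom}(U,\bigwedge^2\F)$. Let $\kb\ge0$. If $H^1(U^\vee\otimes\bigwedge^2\F)=0$, the equations extend to any deformation of $U$. Then $V$ is a limit of the irreducible family in which the $k_j$ differ by at most one.

This vanishing fails only when $\kb=6$ and $z\ge1$ of the $k_j$ are zero. In that case $h^1(U^\vee\otimes\bigwedge^2\F)=z$, while $h^1(U^\vee\otimes U)\ge4z$. So the subbundles of $\bigwedge^2\F$ isomorphic to $U$ form a family of dimension at most $\chi(U^\vee\otimes\E)-3z$. Every component of the Quot scheme has dimension at least $\chi(U^\vee\otimes\E)$. Hence $V$ deforms to the case $z=0$. This proves (2.6) and the quintic case of (2.9).

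\section{Del Pezzo fibrations of degree 6}

\para{6.1} We begin with the varieties $M=M(G)$. They are a global form of the local models for Weil restrictions in \cite{PR}. Let $t=u^{e'}$ be a local equation of $\pi$ at a ramification point. A quotient of $G$ supported there, with a chosen basis, gives a matrix $A$, the action of $u$. So $M$ is smoothly equivalent, over $\P^1$, to
\[ \{(A,t)\in\mathfrak{gl}_{e'}\times\C:\ \det(u-A)=u^{e'}-t\}, \]
where $A=0$ is removed if $e'=3$, because then $m=2$. Hence $M$ is smooth with integral fibers, and it is of type $D$. A singular fiber has transversal $A_{e'-1}$ singularities along a linear space of codimension $2$.

The smooth locus of $M\to\P^1$ consists of the cyclic quotients, and is the Weil restriction of $\P(G)$. So the sections $s$ of $M$ correspond to the line subbundles $L$ of $N=G^\vee$. The normal bundle of $s$ is $\pi_*(L^\vee\otimes N/L)$. Therefore
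\[ -K_M\cdot s=\deg N-m\deg L-(m-1)g. \tag{6.1.1}\]
By the theorem of Mukai and Sakai \cite{MS}, \emph{the right side is $\le0$ for some $L$}.

\para{6.2} Let $Y$ be a 3-fold of type $D$ and degree $6$. The two contractions of a general fiber to $\P^2$, and its three conic bundles, define a double covering $B\to\P^1$ and a triple covering $T\to\P^1$. These are smooth connected curves, of genera $g_B$ and $g_T$. We quote the following results of Fukuoka. The first four are \cite[Theorems A--D]{Fk2}.

\smallskip\noindent(6.2.1) $(-K_Y)^3=22-6g_B-4g_T$ and $h^{1,2}(Y)=g_B+g_T$.

\noindent(6.2.2) $Y$ is a divisor in a 4-fold $Z$ of type $D$ with general fiber $(\P^1)^3$, and $-K_Z=2Y+(1-g_B)F$.

\noindent(6.2.3) $Y=V_1\cap V_2$ in a 5-fold $W$ of type $D$ with general fiber $(\P^2)^2$. Here $-K_W=3V_i+(2-\delta_i)F$ and $\delta_1+\delta_2=g_T+2$. (We have split the rank two bundle of \cite[Theorem C]{Fk2}.)

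\noindent(6.2.4) Up to isomorphism, $Z_t$ (resp.\ $W_t$) depends only on the number of points of $T$ (resp.\ $B$) over $t$.

\noindent(6.2.5) Every pair $(g_B,g_T)$ with $6g_B+4g_T<22$ occurs for a weak Fano $Y$ (\cite[Table 1 and Theorem 1.1]{Fk3}).

\noindent(6.2.6) Let $Q$ be a quadric surface bundle of type $D$, and let $T\subset Q$ be a smooth connected trisection. Assume that $-K$ of $\operatorname{Bl}_TQ$ is nef and big over $\P^1$. Then $\operatorname{Bl}_TQ$, or its flop over $\P^1$, is the blowing-up of such a $Y$ along a section. The exceptional divisor comes from the conics through the fibers of $T$, the triple covering of $Y$ is $T$, and $4(-K_Y)^3=3(-K_Q)^3-16g_T-32$ (\cite{Fk1}).
\smallskip

From (6.2.1)--(6.2.3) and adjunction we compute
\[ (-K_Z/2)^4=16-4g_T,\qquad(-K_W/3)^5=14-6g_B. \tag{6.2.7}\]

The next lemma is a relative form of the usual argument that an extension of a projective variety is determined by its first order term (cf.\ \cite{Wa}).

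\stm{6.3}{Lemma}{Let $R$ be a local ring of $\P^1$ or its completion, with fraction field $K$. Let $\V$ and $\V'$ be regular, flat and projective over $R$, with sextic del Pezzo fibers as in {\rm(3.1)}. Assume that they have a common relative linear section $\Y$ of relative dimension $2$, with $\Y_K$ smooth. Assume that $\V_{\bar K}$ and $\V'_{\bar K}$ are both $(\P^1)^3$, or that $\V'_{\bar K}=(\P^2)^2$ and $\V_{\bar K}$ is $(\P^2)^2$ or a hyperplane section of it. Then $\V$ is a relative linear section of $\V'$.}
\pf The projections of $\V_{\bar K}$ and of $\V'_{\bar K}$ to their factors restrict to the three conic bundles, or to the two contractions, of $\Y_{\bar K}$. So the inclusion $\Y_K\subset\V'_K$ extends uniquely to an embedding of $\V_K$ as a linear section, compatible with the projections. By uniqueness it is defined over $K$.

Choose a chain of relative hyperplane sections from $\V$ down to $\Y$. The linear forms over $R$ which vanish on the generic fiber of a member cut out a relative linear section of $\V'$. By induction along the two chains, we may assume that $\Y$ is a hyperplane section of both $\V$ and $\V'$, and that $\V_K=\V'_K$. The members of the chains need not be regular. However, their closed fibers have tangent spaces of dimension $\le5$, and span a projective space of dimension $\ge6$. So these fibers are not cones.

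Take coordinates $(x,\ell)$ and $(x',\ell')$ over $R$, where $x$ and $x'$ restrict to the same coordinates on $\Y=\{\ell=0\}=\{\ell'=0\}$. The isomorphism over $K$ has the form $x'=x+\lambda\ell$, $\ell'=\mu\ell$. By symmetry we may assume $\mu\in R$. Each quadric $q(x)$ of $\Y$ lifts uniquely to quadrics $q+\ell a+\ell^2b$ of $\V$ and $q+\ell'a'+\ell'^2b'$ of $\V'$. These lifts correspond to each other, so
\[ \partial_\lambda q=a-\mu a' \]
has coefficients in $R$. If $\lambda$ were not integral, a primitive multiple of it would reduce to a vertex of the closed fiber of $\Y$. So $\lambda$ is integral. If $\mu$ were not a unit, the closed fiber of $\V$ would be the cone defined by the $q(x+\lambda\ell)$. Hence the isomorphism extends over $R$. \qed

\stm{6.4}{Proposition}{The varieties $Z$ and $W$ of {\rm(6.2)} are of the form $M(G)$. Every sextic del Pezzo fibration $V$ of type $D$ with $n\ge4$ is some $M(G)$, or a relative hyperplane section of some $M(G)$ with $e=2$.}
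\pf Cutting $V$ by general members of $|H+kF|$, $k\gg0$, gives a 3-fold of type $D$. By Lemma (6.3), $V$ is the associated $Z$ or $W$, or a relative hyperplane section of $W$. So it is enough to prove the first assertion.

Let $X$ be $Z$ or $W$, and let $\Gamma$ be $T$ or $B$ accordingly. Fix $t$, and put $R=\widehat\O_{\P^1,t}$. The previous paragraph applies to $M=M(\O_\Gamma^m)$, so $X_t\cong M_t$ by (6.2.4). Let $\Y\subset X_R$ be a general relative surface section. It is regular. Its closed fiber $Y_t$ is smooth or has a single singular point, of type $A_{e'-1}$.

We have $H^2(T_{Y_t})=0$ by \cite[Proposition 3.1]{HP}, and $\dim\operatorname{Aut}Y_t=e'+1$ by the tables of \cite{CP}. A smooth sextic surface has $\chi(T)=2$. So the miniversal deformation of $Y_t$ has dimension $e'-1$, and coincides with that of its singular point.

Now extend the linear equations of $Y_t\subset M_t$ to the family $\Quot^e(\O_\Gamma^m)\to\operatorname{Sym}^e\Gamma$. Near the singular point we obtain a slice to the subregular nilpotent orbit of $\mathfrak{gl}_{e'}$. This is the versal family $xy=\det(u-A)$; see \cite{Sl}. Thus $\Y$ is induced from this family. In other words, $\Y$ is a linear section of $M(R'^{\,m})$ for a finite flat $R$-algebra $R'$ of degree $e$. The local equation shows that $R'$ is regular, because $\Y$ is. By Lemma (6.3), $X_R\cong M(R'^{\,m})$. Comparing generic fibers gives $R'=\O_\Gamma\otimes R$.

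By Tsen's theorem, $X_\eta$ is the Weil restriction of $\P^{m-1}$ from $\C(\Gamma)$. So $X$ and $M$ agree over a dense open subset of $\P^1$. At each remaining point, we have shown that $X$ is given by a lattice over the completion. These lattices modify $\O_\Gamma^m$ to a bundle $G$ with $X\cong M(G)$. \qed

\para{6.5} We next describe the hyperplane sections of $W=M(G)$ for $e=2$. Let $\iota$ be the involution of $\Gamma$, and let $y\in H^0(\pi^*\O(g+1))$ be the anti-invariant section vanishing at the ramification points. Let $H_W$ be the determinant of the tautological bundle of rank $2$.

The Pl\"ucker map $\bigwedge^2\pi_*G\to\varphi_*\O(H_W)$ factors through the map
\[ v\wedge w\mapsto v\otimes\iota^*w-w\otimes\iota^*v \]
onto the rank $9$ bundle of skew-Hermitian forms on $N$. At a ramification point such a form is $h_0+uh_1$ modulo $t$, with $h_0$ alternating and $h_1$ symmetric. Its value at a smooth point $x+uv$ of the fiber is
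\[ h_1(x,x)-2h_0(x,v).\tag{6.5.1}\]
This function vanishes identically only if $h_0=h_1=0$. So the bundle of skew-Hermitian forms is $\varphi_*\O(H_W)$.

Thus a divisor $V\in|H_W+kF|$ is given by a skew-Hermitian form $h:N\otimes\iota^*N\to\pi^*\O(k)$. For a section $s$ given by $L$, the restriction $h|_L$ is $y$ times a binary form of degree
\[ V\cdot s=k-\deg L-g-1. \]
Likewise $\det h=y\Delta$, where $\Delta$ has degree $\delta=3k-\deg N-g-1$. By (6.1.1) and (6.2.7),
\[ -K_W=3V+(2-\delta)F,\quad -K_V=2V+(2-\delta)F,\quad (-K_V/2)^4=18-6g-2\delta.\tag{6.5.2}\]

If $V_\eta$ is smooth, then $\Delta\ne0$, so $\delta\ge0$. We also have $\Delta\ne0$ for the divisors $V_i$ of (6.2.3). Otherwise $Y_\eta$ would be geometrically reducible, or would contain a conjugate pair of lines given by the kernels of $h$, contrary to (3.1.1).

Suppose that $\delta=0$ and $\Delta\ne0$. We claim that $V$ is smooth. The form $h$ is non-degenerate away from the ramification points. At those points $h_0$ has rank $2$, and $h_1$ is non-zero on its kernel. By (6.5.1), $V_t$ is smooth outside the singular plane of $W_t$. On this plane $h$ restricts to the non-zero linear form $h_0$. This proves the claim.

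\para{6.6} \emph{The possibilities.} Let $-K_V$ be nef and $n\ge4$. If $V=M(G)$, then (6.1.1) and \cite{MS} give $c=0$, and $\deg G\equiv g \pmod m$. The bounds on $g$ follow from (6.2.7).

Let $V\subset W$ be a hyperplane section, and put $\sigma=\lfloor(\delta-2)/2\rfloor\ge-1$. By \cite{MS}, $W$ has a section with $V\cdot s\le\lfloor(\delta-2)/3\rfloor\le\sigma$. So the projective scheme of invertible subsheaves $L\subset N$ of degree $k-g-1-\sigma$ is not empty. Its dimension is at least
\[ \chi(L^\vee\otimes N/L)=3\sigma+4-\delta\ge\sigma+1. \]
The inclusions $L\otimes\iota^*L\subset N\otimes\iota^*N$ define a morphism from this scheme to a projective space. It is finite, since the image determines the saturation of $L$ and the norm of its divisor of zeros. The equation $h|_L=0$ imposes $\sigma+1$ linear conditions on that space, so it has a solution. Saturating it, we get a section $s$ of $V$ with
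\[ -K_V\cdot s\le2\sigma+2-\delta . \]
The right side is $-1$ for odd $\delta$, and $0$ for even $\delta$. So $\delta$ is even and $c=0$. Finally, (6.5.2) gives $3g+\delta\le9$.

\para{6.7} \emph{Construction of two 3-folds.} By (6.2.1), $(-K_Y)^3=0$ means $(g_B,g_T)=(1,4)$ or $(3,1)$. We construct both, with $|-K_Y|$ free and $h^0(-K_Y)=3$. We follow the method of \cite{Fk1}, which starts from a K3 surface.

By \cite[Corollary 2.9]{Mo}, there is a K3 surface $S$ whose Picard lattice has a basis $h,F,T$ with
\[ h^2=4,\quad hF=4,\quad hT=5,\quad FT=3,\quad F^2=T^2=0. \]
Its discriminant is $84$. The classes $E=2h-F$, $T$ and $D=3h-2T+2F$ are primitive and isotropic. Let $C$ be one of them. The primitive sublattice of rank $2$ containing $F$ and $C$ is $\langle h,F\rangle$, $\langle T,F\rangle$ or $\langle D,F\rangle$. It has discriminant $-\beta$, with $\beta=16$, $9$ or $36$, and it contains no class of square $-2$. By orthogonal projection, a class $x$ outside it satisfies
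\[ \frac{2(xF)(xC)}{FC}\ \ge\ x^2+\frac{84}{\beta}\ >\ x^2+2. \tag{6.7.1}\]
So every class of square $-2$ has non-zero products, all of one sign, with $F$, $E$, $T$ and $D$. Choose the marking so that $F$ is nef. Then all four classes are elliptic pencils with integral fibers, and $h$ is ample.

An isotropic class $x$ with $0<hx\le2$ lies outside $\langle h,F\rangle$. It would have $(xF)(xE)\ge21$ by (6.7.1), although $0<xF+xE\le4$. So there is none, and $h$ is very ample by \cite{SD}. Thus $S$ is a smooth quartic $q_0q_3=q_1q_2$ containing the elliptic quartic curve $E=\{q_0=q_1=0\}$. Equivalently,
\[ S=\{q_0t_0+q_1t_1=q_2t_0+q_3t_1=0\}\subset\P^3\times\P^1. \]

Let $Q_1=\operatorname{Bl}_E\P^3$ be defined by the first equation. Let $Q_2$ be a general divisor of bidegree $(2,2)$ containing $S$. Both are smooth quadric bundles of type $D$ with $S\in|-K_{Q_i}|$, and $(-K_{Q_i})^3=32$ and $16$ respectively. Blow up $Q_1$ along a smooth member of $|T+F|$, which has genus $4$. Blow up $Q_2$ along a smooth member of $|T|$.

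In both cases the proper transform of $S$ is anti-canonical, and $-K$ has degree $5$ on its integral fibers. So (6.2.6) applies, and $S$ is disjoint from the flopping curves. We obtain $Y$ with $(-K_Y)^3=0$ and $g_T=4$ or $1$. The surface $S$ contains no fiber of the last contraction and meets each such fiber once. Hence it embeds in $Y$ as an anti-canonical divisor. Modulo $F$ we have
\[ -K_Y|_S\equiv(2h-T)+(h-T)\equiv D. \]
As both $-K_Y|_S$ and $D$ have square $0$, they are equal. Since $H^1(\O_Y)=0$, the system $|-K_Y|$ is free, with $h^0=3$ and $h^1=0$.

\para{6.8} \emph{Construction of the cases in (2.7).} By (6.2.5) and (6.7), every pair with $6g_B+4g_T\le22$ occurs for some $Y$ with $-K_Y$ nef. We use the fact that a prime divisor is nef if its normal bundle is nef.

For (ii), take $(g_B,g_T)=(1,g)$. Then $-K_Z=2Y$ and $Y|_Y=-K_Y$, so $-K_Z$ is nef.

For (iii), take $(g_B,g_T)=(g,1+\delta/2)$, and order the $V_i$ so that $0\le\delta_1\le\delta_2$. We have $\delta_1+\delta_2=3+\delta/2$ and $\delta_1\equiv\delta_2\pmod3$. It follows that $\delta\equiv\delta_i\pmod3$. If $\delta=0$, then $(\delta_1,\delta_2)=(0,3)$, and we take $V=V_1$, which is smooth by (6.5).

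If $\delta\ge2$, then $\delta-\delta_2=\delta_1+\delta/2-3\ge-2$, so $\delta\ge\delta_2$. Let $f_i$ be the equation of $V_i$. Define $V$ by $u_1f_1+u_2f_2=0$, where $u_i$ is a general binary form of degree $(\delta-\delta_i)/3$. Then $V$ is smooth outside $Y$ by Bertini's theorem. It is smooth along $Y$ because $u_1$ and $u_2$ have no common zero.

In both cases $V$ is of type $D$ by Lemma (3.4), and on $V$ we have $Y\sim V_1+V_2-V\sim-K_V/2$. So $-K_V$ is nef. When $\delta=2$, we also have $-K_W=3V$ and $V|_V\sim Y$. Then $-K_W$ is nef, which gives (i). In the three cases with $H^4=0$, our examples have $|H|$ free and $h^1(H)=0$, by (6.7).

\para{6.9} \emph{Deformation.} For fixed $e$, $g$ and $\deg G$, the pairs $(\pi,G)$ form an irreducible family. Twisting $G$ by a line bundle does not change $M(G)$, and $\deg G\bmod m$ is fixed in each case. This settles (i) and (ii).

In (iii) with $\delta\ge2$, the normal bundle of $V\subset W$ is $H+(\delta/2-1)F$. If $\delta=2$ then $H$ is big. So $H^1(N_{V/W})=0$ in all these cases, by Kawamata--Viehweg vanishing. Hence $V$ follows every deformation of $(\pi,G)$. It is therefore a limit of the irreducible family formed by the linear systems $|V|$ for general $(\pi,G)$.

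Let $\delta=0$. Take a $K_V$-trivial section, given by an isotropic line subbundle $L\subset N$. The map $N\to\iota^*L^\vee\otimes\pi^*\O(k)$ induced by $h$ is onto. Indeed, at a ramification point, (6.5.1) shows that $L$ is not the kernel of $h_0$. Let $L^\perp$ be the kernel of this map.

The Rees construction degenerates $(N,h)$ to the graded object $L\oplus L^\perp/L\oplus N/L^\perp$, without changing $\det h$. By (6.5), all members of this family give smooth 4-folds. After a twist we may assume that $L^\perp/L=\O$, with the form $y$. Then $k=g+1$ and $\deg L=1$, and the graded object depends only on $(\pi,L)$. So all our 4-folds with given $g$ lie in one connected family of smooth fibrations.

Every member of this family has $H^2(T_V)=0$. Indeed, $R^2\varphi_*T_V=0$ by Nakano vanishing, and $R^1\varphi_*T_V$ is torsion because the general fiber is rigid. So the moduli stack is smooth along the family, and the family lies in one irreducible component. By (3.6) and (6.8), this proves (2.7).

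\para{6.10} Finally, let $Y$ be a sextic 3-fold of type $D$ with $H=-K_Y$ nef and $H^3=0$. We claim that $h^0(H)=3$.

Since $H^2(H-F)<0$, every member of $|H|$ is a prime divisor. Suppose $h^0(H)\ge4$. Then $|H|$ maps $Y$ onto a non-degenerate surface $\Sigma$ of degree $\ge2$. Two general members meet in a curve of degree $6$ over $\P^1$. Each component of this curve has $H$-degree $0$. So it dominates $\P^1$, and it either lies in the base locus or is disjoint from it.

There are at least $\deg\Sigma$ components of the second kind. They are smooth, with trivial normal bundle, and hence are elliptic curves, of degree $\ge2$ over $\P^1$. So $\deg\Sigma\le3$, and equality forces $|H|$ to be free. A quadric is covered by lines, and a surface of degree $3$ contains a line. In either case some prime divisor of $Y$ maps onto a line. It then lies in a pencil of members of $|H|$, a contradiction.

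As $\chi(H)=3$ and $h^2(H)=h^3(H)=0$, we get $h^0(H)=3$ and $h^1(H)=0$. By (6.8), $Y\in|-K_V/2|$ for a 4-fold $V$ as in (2.9)(iii). Since $H^1(N_{Y/V})=0$, $Y$ follows every deformation of $V$. By (6.9), each of the two pairs $(g_B,g_T)$ gives exactly one deformation type.

\section{Del Pezzo fibrations of degree 2 and 1}

\para{7.1} Let $d=2$. Then $V$ is a double covering of $X=\P[0,a_1,\dots,a_{n-1}]$, with all $a_i\ge0$, branched along a smooth divisor $B$ of type $(4,2k)$. Put $p=\sum a_i$. The divisor $-K_V$ is the pull-back of $(n-2)H+(2-p-k)F$. So it is nef exactly when $p+k\le2$. For $k\ge0$ we get the entries of (2.4), and only $(p,k)=(0,2)$ is not big.

Suppose $k<0$. Then $B$ contains the subbundle $\Lambda$ given by the zero $a_i$. Since $B$ is smooth, $\Lambda$ has codimension $\ge2$ in $X$. As in (4.2.1), $\O(-2k)$ is a subbundle of $\bigoplus_{a_i>0}\O(a_i)$. The quotient is ample, of degree $p+2k\le2+k$. So $k=-1$, and the positive $a_i$ are $1$ and $2$.

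Along $\Lambda$, the differential of the equation of $B$ is a single cubic form on $\P^{n-3}$, the coefficient of the coordinate with $a_i=2$. It has no zero, so $n=3$. Then $(-K_V)^3=6$, and $V$ is a weak Fano 3-fold.

\para{7.2} Let $d=1$. Complete the square and the cube, and twist $H$. Then $V$ is given in $\P[a_0,\dots,a_{n-2};0;0]$ by an equation of type $(6,0)$,
\[ z^2=y^3+f_4(x)y+f_6(x). \]
We have $-K_V=(n-2)H+(2-\sum a_i)F$. The section $\{x=0\}\cap V$ has $H$-degree $0$, so $\sum a_i\le2$.

Suppose that the smallest twist $a_0$ is negative. Then $f_4$ and $f_6$ vanish on the section $s$ along which $x_0$ is the only non-zero coordinate. So $s\subset V$. Its normal bundle is the direct sum of $\O(2a_0)\oplus\O(3a_0)$ and a subbundle of $\bigoplus_{i\ge1}\O(a_0-a_i)$. This gives $-K_V\cdot s\le2+5a_0<0$, a contradiction. Hence all $a_i\ge0$. We get the first three rows of (2.4), and all of them are big.

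\para{7.3} \emph{Construction and deformation.} In all entries of (2.4), $H$ is nef and the linear system is free. For $d=1$, a general member misses the two singular sections of the weighted bundle, since they have degree $0$. So a general $V$ is smooth. It is of type $D$ by Lemma (3.4), and Lemma (3.5) gives the 3-fold of degree $2$ in (2.9). The equations of the special forms extend when $\O\oplus\O(2)$ is deformed to $\O(1)^2$, as in (4.5). This proves (2.4), and completes the proofs of (2.2) and (2.9).

\end{document}
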